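# A one-page proof of the Candès–Fernandez-Granda super-resolution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candès and Fernandez-Granda proved that total-variation minimization recovers a spike train from its Fourier coefficients up to frequency $f_c\ge128$ if the spikes are $2/f_c$ apart, or $1.87/f_c$ apart for real amplitudes. We give a one-page proof that needs only separation $\sqrt3/f_c$, for complex amplitudes and every $f_c\ge1$. It rests on one matrix identity and uses no derivatives and no numerical estimates. In a separate section, the same identity gives separation $1.25/f_c$, slightly improving the best known constant.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $T=\{t_1,\dots,t_r\}\subset\mathbb T$, and let
$$x=\sum_{j=1}^r a_j\delta_{t_j},\qquad a_j\in\mathbb C .$$
Write $\Delta$ for the least wrap-around distance between two points of $T$, with $\Delta=\infty$ if $r=1$. For an integer $f_c\ge1$, consider the following problem over finite complex measures $\mu$ on $\mathbb T$:
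$$\text{minimize }\|\mu\|_{\rm TV}\quad\text{subject to}\quad\int e^{-2\pi int}\,d\mu(t)=\int e^{-2\pi int}\,dx(t)\quad(|n|\le f_c).\tag{P}$$

### Previous results

The main theorem of Candès and Fernandez-Granda [1, Theorem 1.2] says that $x$ is the unique solution of (P) if $f_c\ge128$ and $\Delta\ge2/f_c$. For real $x$, the condition $\Delta\ge1.87/f_c$ suffices.

Their proof interpolates the signs of the $a_j$ with the squared Fejér kernel and its derivative. It bounds the kernel and three derivatives and inverts a block system. It then treats points near and far from $T$ separately, using tables of numerical bounds.

The best constant known to me is due to Fernandez-Granda [2], who proved that $\Delta\ge1.26/f_c$ suffices for $f_c\ge1000$. His proof follows the same scheme with an optimized kernel and finer numerical bounds. Every proof of the theorem that I know follows this scheme.

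Ferreira Da Costa and Dai [3] showed that no constant below $1$ is possible. Moitra [4] used Beurling–Selberg functions to reach the constant $1$ asymptotically, but for the matrix pencil method rather than for (P).

### What is new

**Theorem 1.** *For every integer $f_c\ge1$, if $\Delta\ge\sqrt3/f_c$, then $x$ is the unique solution of* (P).

Since $\sqrt3<1.87$, this contains both the complex and the real statements of [1, Theorem 1.2]. The main contribution is the proof. **Section 2 is the entire proof.** It uses only linear algebra and Euler's formulas
$$\sum_{n\ge1}\frac1{n^2}=\frac{\pi^2}6,\qquad \frac{\pi^2}{\sin^2\pi u}=\sum_{n\in\mathbb Z}\frac1{(u+n)^2}.\tag{1}$$

Section 3 is not needed for Theorem 1. It sharpens the one estimate that involves $\Delta$, and so also recovers and improves the main theorem of [2].

**Theorem 2.** *For every integer $f_c\ge1$, if $\Delta\ge1.25/f_c$, then $x$ is the unique solution of* (P).

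### Sources of ideas

We construct cardinal interpolants whose squares sum to at most one. Fejér [5] studied this property for Lagrange interpolation at special nodes. Cardinal polynomials appear in [3] as a necessary condition for recovery.

Writing the off-diagonal part of a Gram matrix through a skew-symmetric matrix is familiar from applications of Hilbert's inequality [6]. The correction of the interpolants below was suggested by the Gram-matrix description of quantum query algorithms [7, 8]; a related exact correction in that setting appears in [9]. No result from these papers is used.

## 2. Proof of Theorem 1

Fix real representatives of the $t_j$. For positive integers $L,M$ put
$$\psi(u)=\frac{\sin\pi Lu}{LM\sin^2\pi u},\qquad K(u)=\psi(u)\sin\pi Mu=\frac{\sin\pi Lu}{L\sin\pi u}\cdot\frac{\sin\pi Mu}{M\sin\pi u}.$$
Theorem 1 needs only $L=M$, in which case $K$ is the Fejér kernel.

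As a product of two normalized Dirichlet kernels, $K$ is an average of exponentials $e^{i\pi\nu u}$ with $|\nu|\le L+M-2$ and $\nu\equiv L+M\pmod2$. So $K(0)=1$, and every matrix $[K(u_j-u_k)]$ is positive semidefinite.

Let $Y$ be the real skew-symmetric $r\times r$ matrix with
$$Y_{jj}=0,\qquad Y_{jk}=\psi(t_j-t_k)\quad(j\ne k).$$
We use the Euclidean norm for vectors and the operator norm for matrices.

**Lemma 3.** *If $\|Y\|<1$, there are nonnegative trigonometric polynomials $p_1,\dots,p_r$ of degree at most $L+2M-2$ such that*
$$p_j(t_k)=\delta_{jk},\qquad\sum_jp_j(t)<1\quad\text{for }t\in\mathbb T\setminus T.\tag{2}$$

*Proof.* Let $G=[K(t_j-t_k)]$. For $t\in\mathbb R$ define
$$C=\operatorname{diag}\big(\cos\pi M(t-t_j)\big),\quad S=\operatorname{diag}\big(\sin\pi M(t-t_j)\big),\quad\kappa=\big(K(t-t_j)\big)_{j=1}^r .$$
By the subtraction formula for the sine, the $(j,k)$ entry of $CYS-SYC$ is $Y_{jk}\sin\pi M(t_j-t_k)$. Hence $G=C^2+S^2+CYS-SYC$. Since $Y^{\mathsf T}=-Y$, completing the square gives
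$$v^{\mathsf T}Gv=\|(C+YS)v\|^2+\big(\|Sv\|^2-\|YSv\|^2\big)\qquad(v\in\mathbb R^r).\tag{3}$$
The last bracket is positive unless $Sv=0$. Thus $Gv=0$ forces $Sv=0$, then $Cv=0$, and so $v=0$. Therefore $G$ is invertible, and we may define
$$\boxed{\ \ell=G^{-1}\kappa,\qquad g=(C+YS)\ell,\qquad p_j=g_j^2.\ }$$

*Degree.* The matrices $G$ and $Y$ do not depend on $t$. So $g_j(t)$ is a real-valued combination of exponentials $e^{i\pi\nu t}$ with $|\nu|\le L+2M-2$ and $\nu\equiv L\pmod2$. Its square is a nonnegative $1$-periodic trigonometric polynomial of degree at most $L+2M-2$.

*Interpolation.* At $t=t_k$, the vector $\kappa$ is the $k$th column of $G$, so $\ell=e_k$. Also $Ce_k=e_k$ and $Se_k=0$. Hence $g=e_k$.

*The bound.* Put $\sigma=\ell^{\mathsf T}G\ell=\ell^{\mathsf T}\kappa$. The matrix of $K$ at the points $t,t_1,\dots,t_r$ is positive semidefinite. Testing it on the vector $(1,-\ell)$ gives $1-2\sigma+\sigma\ge0$. Together with (3), this yields
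$$\sum_jp_j(t)=\|g\|^2\le\sigma\le1 .$$
Now let $t\notin T+\mathbb Z$. If $S\ell\ne0$, the first inequality is strict. If $S\ell=0$, then $\sigma=0$, because $\kappa=Sb$ with $b_j=\psi(t-t_j)$. In both cases the sum is less than $1$. ∎

**Lemma 4.** *If nonnegative trigonometric polynomials of degree at most $f_c$ satisfy* (2), *then $x$ is the unique solution of* (P).

*Proof.* Every feasible $\mu$ has $\int p_j\,d\mu=\int p_j\,dx=a_j$. Therefore
$$\|x\|_{\rm TV}=\sum_j\Big|\int p_j\,d\mu\Big|\le\int\sum_jp_j\,d|\mu|\le\|\mu\|_{\rm TV}.$$
By (2), equality forces $|\mu|(\mathbb T\setminus T)=0$. Then $\mu(\{t_j\})=\int p_j\,d\mu=a_j$, so $\mu=x$. ∎

**Proof of Theorem 1.** Take $L=M=\lceil f_c/3\rceil$, so that $L+2M-2\le f_c$. By the two lemmas, it suffices to show $\|Y\|<1$.

If $r=1$, then $Y=0$. Otherwise, the $n$th point of $T+\mathbb Z$ on either side of $t_j$ is at distance at least $n\Delta$ from $t_j$. So by (1),
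$$\sum_{k}|Y_{jk}|\le\sum_{k\ne j}\frac1{M^2\sin^2\pi(t_j-t_k)}
<\frac1{\pi^2M^2}\sum_{\substack{\lambda\in T+\mathbb Z\\ \lambda\ne t_j}}\frac1{(t_j-\lambda)^2}
\le\frac1{3M^2\Delta^2}\le\frac{3}{f_c^2\Delta^2}\le1 .$$
The second inequality is strict because we added the terms with $\lambda\in t_j+\mathbb Z$, $\lambda\neq t_j$. The norm of a skew-symmetric matrix equals its spectral radius, which is at most its largest absolute row sum. Hence $\|Y\|<1$. ∎

## 3. A refinement: the constant 1.25

We keep Lemmas 3 and 4 and improve only the bound on $\|Y\|$. We follow the extremal-function proof of Hilbert's inequality in [10], with a ramp in place of the sign function.

We use the following classical facts [10, §1]. Beurling's function
$$B(z)=\frac{\sin^2\pi z}{\pi^2}\Big(\sum_{n\ge0}\frac1{(z-n)^2}-\sum_{n\ge1}\frac1{(z+n)^2}+\frac2z\Big)$$
is entire of exponential type $2\pi$. On $\mathbb R$ it is bounded, $B\ge\operatorname{sgn}$, and $\int(B-\operatorname{sgn})=1$.

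Put $\eta=0.085$ and
$$U(z)=\frac{1+B(-z)}2-\eta\Big(\frac{\sin\pi z}{\pi z}\Big)^2,\qquad\rho(u)=\min\{1,\max\{0,1-u\}\}.$$
Then $U-\mathbf 1_{(-\infty,0)}$ is integrable, with integral $\frac12-\eta$. We use the convention $\hat f(y)=\int f(\xi)e^{-2\pi i\xi y}d\xi$. By the Paley–Wiener–Schwartz theorem, the distribution $\hat U$ is supported in $[-1,1]$.

**Lemma 5.** *For all real $z$, we have $U(z)\ge\rho\big((z+0.1)/0.81\big)$.*

We first deduce the theorem and then prove this one-variable inequality.

**Proof of Theorem 2.** Theorem 1 covers $r=1$, so assume $r\ge2$. Put $d=1.25/f_c$, so that $d\le\Delta\le\frac12$. Choose
$$L=\lfloor0.81/d\rfloor,\qquad M=\lfloor1.03/d\rfloor+1-L .$$
These are positive integers, and
$$L+2M-2=2\lfloor1.03/d\rfloor-L<1.25/d+1=f_c+1 .$$
So again it suffices to show $\|Y\|<1$.

Let $\phi(\xi)=U(d\xi-0.1)-\rho(\xi/L)$. This function is continuous and integrable. It is nonnegative by Lemma 5, since $Ld\le0.81$ and $\rho$ is nonincreasing and constant on $(-\infty,0]$. Its integral satisfies
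$$2\hat\phi(0)=\frac{2(\frac12-\eta+0.1)}d-L=\frac{1.03}d-L<M.\tag{4}$$

The first term of $\phi$ has spectrum in $[-d,d]$, and the second derivative of $\rho(\xi/L)$ is $(\delta_L-\delta_0)/L$. Since $\hat\phi$ is continuous, it follows that
$$\hat\phi(y)=\frac{e^{-2\pi iLy}-1}{4\pi^2Ly^2}\qquad(|y|\ge d).\tag{5}$$

The continuous periodic function $\Phi(u)=\sum_{n\in\mathbb Z}\hat\phi(u+n)$ has Fourier coefficients $\phi(-n)\ge0$. So the matrix $[\Phi(t_j-t_k)]$ is positive semidefinite. By (5) and (1), we have $\Phi(0)=\hat\phi(0)$ and
$$\Phi(u)=\frac{e^{-2\pi iLu}-1}{4L\sin^2\pi u}=-\frac{iM}2e^{-\pi iLu}\psi(u)\qquad\text{if }\operatorname{dist}(u,\mathbb Z)\ge d .$$
Conjugating that matrix by $\operatorname{diag}(e^{\pi iLt_j})$ gives
$$2\hat\phi(0)I-iMY\succeq0 .$$
Because $Y$ is real and skew-symmetric, the Hermitian matrix $iY$ has spectrum symmetric about $0$. Hence $M\|Y\|\le2\hat\phi(0)$, and (4) gives $\|Y\|<1$. ∎

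**Proof of Lemma 5.** By continuity we may assume $z\notin\mathbb Z$. Put
$$Z(z)=\sum_{n\ge1}\frac1{(n+z)^2},\qquad P=Z(z)+\frac{1-\eta}{z^2}-\frac1z,\qquad Q=Z(-z)+\frac\eta{z^2}+\frac1z .$$
By (1), $P+Q=\pi^2/\sin^2\pi z$ and $U=P/(P+Q)$. We must therefore show that $P\ge0$ for $z\ge0.71$, that $Q\le0$ for $z\le-0.1$, and that in between
$$R(z):=(z+0.1)P-(0.71-z)Q\ge0 .$$
Expanding gives
$$R(z)=(z+0.1)Z(z)-(0.71-z)Z(-z)+h(z),\qquad h(z)=\frac{0.03115}{z^2}+\frac{0.19}z .$$

The trapezoid and midpoint inequalities for convex functions give
$$\frac1y-\frac1{2y^2}\le Z(y)\le\frac1{y+1/2}\qquad(y>0).$$
In particular, $Z(0.1)=1.1^{-2}+Z(1.1)<1.5$.

*Case $z\ge0.71$.* Here $P\ge(\frac12-\eta)/z^2>0$.

*Case $z=-y\le-0.1$.* We need $y-y^2Z(y)\ge\eta$. For $0.1\le y\le\frac13$, the left side is at least $y-1.5y^2\ge0.085$. For $y\ge\frac13$, it is at least $y/(2y+1)\ge\frac15$.

*Case $z=-y\in(-0.1,0)$.* The function $y^2Z(y)$ is increasing, so it is at most $0.015$ here. Hence
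$$z^2R(z)\ge-0.81\cdot0.015+0.03115-0.019=0 .$$

*Case $0<z<0.71$.* We claim that $R''>0$ on this interval and that $R''\ge6$ on $(0,\frac12]$. Termwise differentiation gives
$$R''(z)=h''(z)+2\sum_{n\ge1}\Big(\frac{2n+z-2.13}{(n-z)^4}-\frac{2n-z-0.3}{(n+z)^4}\Big).$$
The function $h''$ is positive and decreasing, with $h''(\frac13)>25$ and $h''(\frac12)>6$. For $z\le\frac13$, it follows that
$$R''(z)>25-0.26\,(3/2)^4-4\zeta(3)>6 .$$
For $z\ge\frac13$, every summand is nonnegative, because
$$(2n+z-2.13)\Big(\frac{n+z}{n-z}\Big)^4\ge(2n-1.8)\Big(\frac{3n+1}{3n-1}\Big)^4\ge2n .$$
The last step reads $3.2\ge2$ for $n=1$. For $n\ge2$, it follows on bounding the fourth power below by $1+8/(3n)$. This proves the claim.

Now use the values
$$Z(-\tfrac12)=\tfrac{\pi^2}2,\quad Z(\tfrac12)=\tfrac{\pi^2}2-4,\quad Z'(-\tfrac12)=-14\zeta(3),\quad Z'(\tfrac12)=16-14\zeta(3).$$
With $\pi^2=9.869604\ldots$ and $\zeta(3)=1.202056\ldots$, they give
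$$R(\tfrac12)=0.195\pi^2-1.8954>0.029,\qquad R'(\tfrac12)=\pi^2-11.34\,\zeta(3)+4.3416\in(0,\,0.58).$$
So $R>0$ on $[\frac12,0.71)$ by convexity. For $0<z=\frac12-w\le\frac12$, Taylor's formula gives
$$R(z)\ge0.029-0.58w+3w^2\ge0.029-0.58^2/12>0 .\qquad∎$$

## 4. Two remarks

**Dual certificates.** For any numbers $v_j$ of modulus one, the polynomial $q=\sum_jv_jp_j$ satisfies $q(t_j)=v_j$ and $|q|<1$ off $T$. Thus the construction also proves [1, Proposition 2.1], with one family $(p_j)$ serving all sign patterns.

**Quadratic decay.** The stability argument in [1] uses quadratic decay of $|q|$ away from $T$. This also follows from (3).

Suppose $\Delta\ge2/f_c$ and $L=M=\lceil f_c/3\rceil$. The row-sum bound then gives $\|Y\|\le\frac34$. Let $\tau=\operatorname{dist}(t,T)>0$.

Expand $\sum_jK(t-t_j)$ by (1). The two points of $T+\mathbb Z$ adjacent to $t$ contribute at most $1$ each, and the others at most $\frac34$ in total. (For $r=1$, simply use $K\le1$.) So the vector $b$ from Lemma 3 satisfies
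$$\|b\|^2=\sum_j\frac{K(t-t_j)}{M^2\sin^2\pi(t-t_j)}\le\frac3{4M^2\tau^2}\le\frac{27}{4f_c^2\tau^2}.$$
Since $0\le\sigma\le\|S\ell\|\,\|b\|$, identity (3) gives
$$1-|q(t)|\ge1-\sigma+\tfrac7{16}\|S\ell\|^2\ge1-\sigma+\tfrac7{108}f_c^2\tau^2\sigma^2\ge\min\Big\{\frac12,\ \frac{f_c^2\tau^2}{62}\Big\}.$$
The last step follows by considering $\sigma\le\frac12$ and $\sigma\ge\frac12$ separately.
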